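\documentclass[11pt]{amsart}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\h}{\mathbf{H}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Uniqueness of the $\SLE$ welding via $p$-variation]{Uniqueness of the $\SLE$ welding via $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a homeomorphism $\varphi\colon\h\to\h$ which is conformal off a curve $\eta$ is conformal everywhere, provided that $\eta$ and $\varphi(\eta)$ have locally finite $p$- and $q$-variation with $1/p+1/q>1$. The proof uses H\"older's inequality and Morera's theorem. We also derive directly from the Loewner equation the known fact that $\SLE_\kappa$, $\kappa\in(0,8)$, has finite $p$-variation for some $p<2$. Together these give a short proof of the theorem of McEnteggart, Miller and Qian that the $\SLE_\kappa$ welding is unique among $\SLE$ interfaces for all $\kappa\in(0,8)$. Their deterministic uniqueness theorem also follows from our criterion.
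\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In the conformal welding problem, one glues two disks along their boundaries by a given homeomorphism and looks for a conformal structure on the resulting surface which extends that of the disks. The seam is then a curve $\eta$. Two solutions differ by a homeomorphism $\varphi$ which is conformal off $\eta$ and takes the first seam to the second. To prove uniqueness is to prove that $\varphi$ is conformal across $\eta$. If this holds for every such $\varphi$, then $\eta$ is called \emph{conformally removable}.

The Schramm--Loewner evolution $\SLE_\kappa$ \cite{Sch} appears as the seam when Liouville quantum gravity (LQG) surfaces are welded \cite{She,DMS,HP}. It is removable for $\kappa<4$ by \cite{RS,JS}. Kavvadias, Miller and Schoug proved that it is removable for $\kappa=4$ \cite{KMS1}, and for those $\kappa\in(4,8)$ for which the adjacency graph of its complementary components is connected \cite{KMS2}. However, Liu and Zhuang \cite{LZ} showed that for $\kappa$ close to $8$ it is not removable and the welding is not unique. A uniqueness theorem which covers all $\kappa\in(0,8)$ must therefore assume something about the second seam.

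McEnteggart, Miller and Qian \cite{MMQ} proved such a theorem. They introduce two geometric conditions on curves, and use harmonic measure to bound the distortion under $\varphi$ of small balls which meet $\eta$. They then verify the conditions for $\SLE$ by means of crossing estimates, multi-point Green's function estimates and reversibility. Our purpose is to give a proof which needs none of these tools. The only facts about $\SLE$ that we quote are that it is a continuous curve and that it tends to $\infty$.

\subsection{Main results}

A \emph{curve in $\h$ from $0$ to $\infty$} is a continuous map $\eta\colon[0,\infty)\to\overline\h$ with $\eta(0)=0$ and $\eta(t)\to\infty$ as $t\to\infty$. We also write $\eta$ for its range, which is a closed set. As in \cite{MMQ}, $\varphi(\eta)$ stands for the image curve $\varphi\circ\eta$, and curves are compared up to a change of time. The following is \cite[Theorem~1.1]{MMQ}.

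\begin{theorem}\label{thm:sle}
Let $\eta$ be an $\SLE_\kappa$ in $\h$ from $0$ to $\infty$, where $\kappa\in(0,8)$. If a random homeomorphism $\varphi\colon\h\to\h$ is conformal on $\h\setminus\eta$ and $\varphi(\eta)$ has the same law as $\eta$, then a.s.\ $\varphi$ is a conformal automorphism of $\h$.
\end{theorem}

We deduce it from a deterministic statement. For $p\ge1$, a continuous map $\gamma$ from a compact interval to $\C$ has \emph{finite $p$-variation} if the sums
\[
\sum_j|\gamma(t_j)-\gamma(s_j)|^p
\]
are bounded over all finite families of non-overlapping subintervals $[s_j,t_j]$. This property does not depend on the parameterization. An \emph{interior arc} of $\eta$ is the restriction of $\eta$ to a compact time interval during which it stays in the open half-plane. We say that $\eta$ has \emph{locally finite $p$-variation} if each of its interior arcs has finite $p$-variation.

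\begin{theorem}\label{thm:young}
Let $\eta$ be a curve in $\h$ from $0$ to $\infty$, and let $\varphi\colon\h\to\h$ be a homeomorphism which is conformal on $\h\setminus\eta$. Suppose that $\eta$ has locally finite $p$-variation and $\varphi(\eta)$ has locally finite $q$-variation, where $p,q\ge1$ and
\begin{equation}\label{eq:young}
\frac1p+\frac1q>1.
\end{equation}
Then $\varphi$ is a conformal automorphism of $\h$.
\end{theorem}

The curve may intersect or cross itself, and nothing is assumed about its complementary components. The idea is to cover $\eta$ by its own subarcs instead of by balls. The image of a subarc of $\eta$ is a subarc of $\varphi(\eta)$, so the variation of $\varphi(\eta)$ controls the sizes of the images and no distortion estimate is needed.

Theorem~\ref{thm:young} also contains the deterministic result \cite[Theorem~1.2]{MMQ}. That result involves two conditions, (H1) and (H2), which we recall in Section~\ref{sec:H}. We obtain it without the assumptions, made in \cite{MMQ}, that $\eta$ is non-self-crossing and has zero area.

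\begin{theorem}\label{thm:H}
Let $\eta$ and $\wt\eta=\varphi(\eta)$ be curves in $\h$ from $0$ to $\infty$, where $\varphi\colon\h\to\h$ is a homeomorphism which is conformal on $\h\setminus\eta$. Suppose that $\eta$ satisfies {\rm(H1)}, that $\wt\eta$ satisfies {\rm(H2)}, and that for some $d<2$ every compact subset of $\wt\eta\cap\h$ has upper Minkowski dimension at most $d$. Then $\varphi$ is a conformal automorphism of $\h$.
\end{theorem}

Several ingredients come from earlier work. We follow \cite{MMQ}, and before it \cite{JS}, in studying $\varphi$ on almost every line and in bounding $\varphi'$ by the area of the image. Condition~\eqref{eq:young} is Young's condition for the existence of Stieltjes integrals \cite{You}, and such integrals along non-rectifiable curves were used in complex analysis by Kats \cite{Kats}. The finite $p$-variation of $\SLE_\kappa$ for every $p>1+\kappa/8$ is due to Werness \cite{Wer} for $\kappa\le4$ and to Friz and Tran \cite{FT} for all $\kappa<8$. We need only some $p<2$, and we prove this in full. Our proof adapts the forward flow method of Margarint, Shekhar and Yuan \cite{MSY} and Yuan \cite{Yuan}, with an integral over the starting point of the flow in place of their grid of starting points.

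\subsection{Outline}

Section~\ref{sec:lqg} explains briefly how the results apply to LQG. Theorem~\ref{thm:young} is proved in Section~\ref{sec:proof}. In Section~\ref{sec:sle} we check its hypothesis for $\SLE$ and obtain Theorem~\ref{thm:sle}. These two sections make up the whole proof of Theorem~\ref{thm:sle}. Theorem~\ref{thm:H} is proved in Section~\ref{sec:H}.

\section{Applications to Liouville quantum gravity}\label{sec:lqg}

Nothing in this section is used later. Welding two suitable LQG surfaces according to quantum boundary length produces a surface decorated by an $\SLE_\kappa$, with $\kappa<4$ in \cite{She} and $\kappa=4$ in \cite{HP}. For $\kappa\in(4,8)$, one welds two looptrees of quantum disks instead \cite{DMS}. As explained in \cite[Section~2.2]{MMQ}, two weldings of the same pieces are related by a homeomorphism $\varphi$ which is conformal off the first interface and maps it to the second. If both interfaces are $\SLE_\kappa$ curves, Theorem~\ref{thm:sle} shows that the two path-decorated surfaces are equivalent.

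Theorem~\ref{thm:young} gives uniqueness in a larger class. With the optimal exponent from \cite{FT}, it shows that a.s.\ the welding with interface $\SLE_\kappa$ is the only one whose interface has locally finite $q$-variation for some $q<1+8/\kappa$. In particular, the additional weldings found in \cite{LZ} cannot have interfaces of locally finite $2$-variation.

\section{Proof of Theorem~\ref{thm:young}}\label{sec:proof}

Throughout this section, $\eta,\varphi,p,q$ are as in Theorem~\ref{thm:young}.

\subsection{Outline of the proof}

We show that on almost every line $\varphi$ is the integral of its derivative off $\eta$, and then apply Morera's theorem. The hypothesis on the variation enters only through the next proposition.

\begin{proposition}\label{prop:null}
For almost every horizontal line $L$ and almost every vertical line $L$, the images of $L\cap\eta\cap\h$ under the real and imaginary parts of $\varphi$ are Lebesgue null subsets of $\R$.
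\end{proposition}

We combine it with an elementary case of the Banach--Zarecki theorem.

\begin{lemma}\label{lem:ftc}
Let $u\colon[x_1,x_2]\to\R$ be continuous, and continuously differentiable outside a closed set $F$. If $u'$ is integrable on $[x_1,x_2]\setminus F$ and $u(F)$ is Lebesgue null, then
\[
u(x_2)-u(x_1)=\int_{[x_1,x_2]\setminus F}u'(x)\,dx.
\]
\end{lemma}

Both statements are proved in Section~\ref{subsec:two}.

\begin{proof}[Proof of Theorem~\ref{thm:young}]
Set $G=\varphi'$ on $\h\setminus\eta$ and $G=0$ on $\eta$. Fix a rectangle $K=[x_1,x_2]\times[y_1,y_2]\subseteq\h$. As $\varphi$ is injective,
\[
\int_K|G|^2=\area\bigl(\varphi(K\setminus\eta)\bigr)<\infty.
\]
Hence $G$ is integrable on $K$, and on almost every horizontal and vertical segment across $K$. On such a segment, we apply Proposition~\ref{prop:null} and Lemma~\ref{lem:ftc} to the real and imaginary parts of $\varphi$. Since $\partial_x\varphi=G$ and $\partial_y\varphi=iG$ off $\eta$, we obtain
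\begin{align*}
\varphi(x_2+iy)-\varphi(x_1+iy)&=\int_{x_1}^{x_2}G(x+iy)\,dx&&\text{for a.e. }y\in[y_1,y_2],\\
\varphi(x+iy_2)-\varphi(x+iy_1)&=i\int_{y_1}^{y_2}G(x+iy)\,dy&&\text{for a.e. }x\in[x_1,x_2].
\end{align*}
By Fubini's theorem,
\begin{align*}
\oint_{\partial K}\varphi(z)\,dz
&=i\int_{y_1}^{y_2}\bigl(\varphi(x_2+iy)-\varphi(x_1+iy)\bigr)\,dy
-\int_{x_1}^{x_2}\bigl(\varphi(x+iy_2)-\varphi(x+iy_1)\bigr)\,dx\\
&=i\int_KG-i\int_KG=0.
\end{align*}
By Morera's theorem, the bijection $\varphi$ is holomorphic on $\h$.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:null} and Lemma~\ref{lem:ftc}}\label{subsec:two}

\begin{proof}[Proof of Proposition~\ref{prop:null}]
The set $\eta\cap\h$ is a countable union of interior arcs, so it suffices to treat a single interior arc $\gamma$. Divide its time interval into $n$ equal closed intervals $I_1,\dots,I_n$, and put
\[
d_j=\diam\gamma(I_j),\qquad \wt d_j=\diam\varphi(\gamma(I_j)).
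\]
Each of these diameters is the size of an increment over a subinterval of $I_j$. Thus $\sum_jd_j^{\,p}$ and $\sum_j\wt d_j^{\,q}$ are bounded in $n$. Moreover, $\max_jd_j\to0$ and $\max_j\wt d_j\to0$ by uniform continuity. Let $\theta=1/p+1/q>1$. The exponents $\theta p$ and $\theta q$ are conjugate, so H\"older's inequality gives
\begin{equation}\label{eq:holder}
\sum_jd_j\wt d_j\le\Bigl(\sum_jd_j^{\,\theta p}\Bigr)^{1/(\theta p)}\Bigl(\sum_j\wt d_j^{\,\theta q}\Bigr)^{1/(\theta q)}\longrightarrow0\quad\text{as }n\to\infty.
\end{equation}

Let $L_y$ be the horizontal line at height $y$, and let $S_n(y)$ be the sum of the $\wt d_j$ over those $j$ for which $\gamma(I_j)$ meets $L_y$. The heights at which $\gamma(I_j)$ meets $L_y$ form an interval of length at most $d_j$. Therefore
\[
\int_\R S_n(y)\,dy\le\sum_jd_j\wt d_j.
\]
By~\eqref{eq:holder} and Fatou's lemma, $\liminf_nS_n(y)=0$ for a.e.\ $y$. For such $y$, the set $\varphi(L_y\cap\gamma)$ can be covered by sets of arbitrarily small total diameter, so its projections to the two axes are null. The argument for vertical lines is the same.
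\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:ftc}]
Let $J_1,J_2,\dots$ be the components of $(x_1,x_2)\setminus F$, and let $[x,x']\subseteq[x_1,x_2]$. By the intermediate value theorem, the interval between $u(x)$ and $u(x')$ is covered, up to a null set, by the intervals $u(J_k\cap[x,x'])$. Hence
\begin{equation}\label{eq:ivt}
|u(x')-u(x)|\le\sum_k\int_{J_k\cap[x,x']}|u'|.
\end{equation}
The increment of $u$ over $J_k$ equals $\int_{J_k}u'$. Applying~\eqref{eq:ivt} to the finitely many closed intervals which remain when $J_1,\dots,J_n$ are removed from $[x_1,x_2]$, we get
\[
\Bigl|u(x_2)-u(x_1)-\sum_{k\le n}\int_{J_k}u'\Bigr|\le\sum_{k>n}\int_{J_k}|u'|.
\]
The right side tends to $0$ as $n\to\infty$.
\end{proof}

\section{Checking the hypothesis for SLE}\label{sec:sle}

\subsection{Outline of the proof}

Fix $\kappa\in(0,8)$, and let $W=\sqrt\kappa B$ for a standard Brownian motion $B$. For $z\in\h$, let $g_t(z)$ solve
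\[
\partial_tg_t(z)=\frac{2}{g_t(z)-W_t},\qquad g_0(z)=z,
\]
and write $Z_t(z)=g_t(z)-W_t=X_t(z)+iY_t(z)$. The solution exists up to the time $\tau_z\in(0,\infty]$ at which $Z_t(z)$ reaches $0$. The map $Z_t$ is conformal from $\{z\in\h:\tau_z>t\}$ onto $\h$, and we denote its inverse by $f_t$. Rohde and Schramm \cite[Theorems~5.1 and~7.1]{RS} proved that a.s.\ the limit
\begin{equation}\label{eq:trace}
\eta(t)=\lim_{\h\ni w\to0}f_t(w)
\end{equation}
exists for all $t\ge0$, is continuous in $t$, and tends to $\infty$ as $t\to\infty$. This curve is $\SLE_\kappa$. The differential equation gives the deterministic bounds
\begin{equation}\label{eq:speed}
|\partial_tg_t(z)|\le\frac2{Y_t(z)},\qquad-4\le\partial_t\bigl(Y_t(z)^2\bigr)\le0.
\end{equation}

\begin{proposition}\label{prop:var}
There exists $p=p(\kappa)\in(1,2)$ such that a.s.\ $\eta|_{[0,T]}$ has finite $p$-variation for every $T>0$.
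\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:sle}]
Since $\varphi(\eta)$ has the law of $\eta$, Proposition~\ref{prop:var} shows that a.s.\ both curves have locally finite $p$-variation. As $p<2$, Theorem~\ref{thm:young} applies with $q=p$.
\end{proof}

The same proof works if $\varphi(\eta)$ is an $\SLE_{\wt\kappa}$, or the time-reversal of one, for any $\wt\kappa\in(0,8)$.

To prove Proposition~\ref{prop:var}, we build a finite measure on the time axis which records how much area the flow carries close to the origin. We then show that each increment of $\eta$ is controlled by the mass of the corresponding time interval.

\subsection{A finite measure on the time axis}

Choose $a\in(0,8/\kappa-1)$, and then $b\in(0,1)$ so small that
\begin{equation}\label{eq:ab}
3b\le\frac a2\min(8-\kappa-\kappa a,\ \kappa).
\end{equation}
This is the only place where we need $\kappa<8$. For $w\in\h$, $R\in\N$ and Borel sets $I\subseteq[0,\infty)$, define
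\[
\omega(w)=\frac{(\im w)^{a-b}}{|w|^{a+2}},\qquad
\mu_R(I)=\int_{\h\cap B(0,R)}\int_{I\cap[0,\tau_z)}\omega(Z_u(z))\,du\,dz,
\]
where $dz$ is area measure. The measure $\mu_R$ has no atoms.

\begin{lemma}\label{lem:finite}
Almost surely, $\mu_R([0,\infty))<\infty$ for every $R\in\N$.
\end{lemma}

\begin{proof}
Fix $z\in\h$ and let $N_t=Y_t^{a-b}|Z_t|^{-a}$. (Test functions of this type go back to \cite{RS}.) We have $dX_t=2X_t|Z_t|^{-2}dt-dW_t$ and $dY_t=-2Y_t|Z_t|^{-2}dt$. By It\^o's formula, the drift of $N_t$ is
\[
\omega(Z_t)\left(2b-\frac a2\cdot\frac{(8-\kappa-\kappa a)X_t^2+\kappa Y_t^2}{|Z_t|^2}\right),
\]
and by~\eqref{eq:ab} this is at most $-b\,\omega(Z_t)$. Stop at time $n$, or earlier if $Y_t\le1/n$ or $|Z_t|\ge n$, take expectations, and let $n\to\infty$. Since $N_t\ge0$, we obtain
\[
b\,\E\int_0^{\tau_z}\omega(Z_u(z))\,du\le N_0\le(\im z)^{-b}.
\]
As $b<1$, the right side is integrable over $\h\cap B(0,R)$. Hence $\E[\mu_R([0,\infty))]<\infty$.
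\end{proof}

\subsection{Proof of Proposition~\ref{prop:var}}

Let $\rho=b/(a+6)\in(0,1)$. Fix a sample for which~\eqref{eq:trace} and the conclusion of Lemma~\ref{lem:finite} hold, and for which $W$ is locally H\"older continuous with exponent $(1-\rho)/2$. Fix also $T>0$. The rest of the argument is deterministic. The positive constants $c,C,C_0,C_1,R$ may depend on $\kappa$, $T$ and the sample, but on nothing else. We will show that for some $R\in\N$,
\begin{equation}\label{eq:incr}
|\eta(t)-\eta(s)|\le C(t-s)^{\rho/2}\mu_R([s,t])^{1/2}\quad\text{for all }0\le s<t\le T.
\end{equation}
This is enough. Indeed, with $p=2/(1+\rho)$, H\"older's inequality gives, for non-overlapping intervals $[s_j,t_j]\subseteq[0,T]$,
\[
\sum_j|\eta(t_j)-\eta(s_j)|^p\le C\sum_j(t_j-s_j)^{\frac\rho{1+\rho}}\mu_R([s_j,t_j])^{\frac1{1+\rho}}\le C\,T^{\frac\rho{1+\rho}}\mu_R([0,T])^{\frac1{1+\rho}}.
\]

\smallskip
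\noindent\emph{Step 1: a reference point.} Fix $s<t$, and put $h=\sqrt{t-s}$ and $z_0=f_t(ih)$. We will show that both $\eta(s)$ and $\eta(t)$ are close to $z_0$. By~\eqref{eq:speed}, $h\le Y_u(z_0)\le\sqrt5\,h$ for $u\in[s,t]$, and hence
\[
|Z_u(z_0)|\le h+2h+|W_t-W_u|\le C_0h^{1-\rho}.
\]
So $Z_s(z_0)$ and $Z_t(z_0)$ both belong to
\[
\Lambda=\{w\in\h:\ \im w\le3h,\ |w|\le C_0(\im w)^{1-\rho}\}.
\]
Note that if $w\in\Lambda$, then $\lambda w\in\Lambda$ for all $\lambda\in(0,1]$.

\smallskip
\noindent\emph{Step 2: a bound on the derivative.} We claim that
\begin{equation}\label{eq:deriv}
|f_v'(w)|\le C(\im w)^{2\rho-1}\mu_R([s,t])^{1/2}\quad\text{for }v\in\{s,t\}\text{ and }w\in\Lambda.
\end{equation}
Write $y=\im w$ and $A=f_v(B(w,y/2))$. Since $y\le3h$, there is an interval $J\subseteq[s,t]$ of length $y^2/32$ with $v$ as an endpoint. Let $z\in A$, so that $y/2\le Y_v(z)\le3y/2$. By~\eqref{eq:speed}, the flow of $z$ exists throughout $J$, and for $u\in J$ we have
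\begin{equation}\label{eq:box}
\frac y3\le Y_u(z)\le2y,\qquad|Z_u(z)|\le|w|+\frac y2+\frac6y\cdot\frac{y^2}{32}+|W_u-W_v|\le C_1y^{1-\rho}.
\end{equation}

In particular $|Z_v(z)|\le r:=C_1(3\sqrt T)^{1-\rho}$. Choose an integer $R>r+1+2T+\max_{[0,T]}|W|$. The flow $g_u$ has speed at most $2$ as long as $|Z_u|\ge1$, so a point which starts outside $B(0,R)$ has $|Z_u|>r+1$ for all $u\le T$. Thus $A\subseteq B(0,R)$.

By~\eqref{eq:box} and the choice of $\rho$, for $z\in A$ and $u\in J$,
\[
\omega(Z_u(z))\ge c\,y^{a-b-(1-\rho)(a+2)}=c\,y^{-2-4\rho}.
\]
Also, since $|f_v'|^2$ is subharmonic,
\[
\area(A)=\int_{B(w,y/2)}|f_v'|^2\ge\frac{\pi y^2}4|f_v'(w)|^2.
\]
Restricting the integral which defines $\mu_R([s,t])$ to $z\in A$ and $u\in J$, we find that $\mu_R([s,t])\ge c\,y^{2-4\rho}|f_v'(w)|^2$. This is~\eqref{eq:deriv}.

\smallskip
\noindent\emph{Step 3: conclusion.} Let $v\in\{s,t\}$, $w=Z_v(z_0)$ and $y=\im w$. Then $f_v(w)=z_0$, and the segment $(0,w]$ lies in $\Lambda$. By~\eqref{eq:trace} and~\eqref{eq:deriv},
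\begin{align*}
|z_0-\eta(v)|\le|w|\int_0^1|f_v'(\lambda w)|\,d\lambda
&\le C\,y^{1-\rho}\mu_R([s,t])^{1/2}\int_0^1(\lambda y)^{2\rho-1}\,d\lambda\\
&\le C\,h^\rho\mu_R([s,t])^{1/2}.
\end{align*}
Adding the bounds for $v=s$ and $v=t$ gives~\eqref{eq:incr}. \qed

\section{Proof of Theorem~\ref{thm:H}}\label{sec:H}

\subsection{The hypotheses}

We first recall the conditions of \cite{MMQ}. For $0<\eps<\delta$, an \emph{excursion} of $\eta$ between $\partial B(z,\eps)$ and $\partial B(z,\delta)$ is a maximal time interval during which $\eta$ stays in $B(z,\delta)$, provided that $\eta$ visits $B(z,\eps)$ during this interval. We write $\eta(t;\delta)$ for the arc of $\eta$ from its last visit to $\partial B(\eta(t),\delta)$ before time $t$ to its first visit after time $t$.

\begin{itemize}
\item[(H1)] For each compact rectangle $K\subseteq\h$ and each $\beta\in(0,1)$, there is a constant $M$ such that, for all small $\eps$ and all $z\in K$, the curve makes at most $M$ excursions between $\partial B(z,\eps)$ and $\partial B(z,\eps^\beta)$.
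\item[(H2)] For each compact rectangle $K\subseteq\h$ and all $\alpha>\xi>1$, the following holds for all small $\delta$ and all $t$ with $\eta(t)\in K$. There is a point $y$ such that
\begin{itemize}
\item[(i)] $B(y,\delta^\alpha)\subseteq B(\eta(t),\delta)\setminus\eta$ and $\dist(y,\eta)<2\delta^\alpha$;
\item[(ii)] if $O$ is the component of $B(\eta(t),\delta)\setminus\eta$ containing $y$, then every $x\in\partial O$ which can be joined to $y$ by a path in $(O\cup\{x\})\cap B(y,\delta^\xi)$ lies on $\eta(t;\delta)$.
\end{itemize}
\end{itemize}

We turn these conditions into bounds on the variation by counting large increments, in the manner of Aizenman and Burchard \cite{AB}. For an arc $\gamma$, let $n_\gamma(\delta)$ be the largest number of non-overlapping time intervals over each of which the increment of $\gamma$ has modulus at least $2\delta$. Grouping increments by dyadic size shows that if $n_\gamma(\delta)=O(\delta^{-r})$ as $\delta\to0$, then $\gamma$ has finite $p$-variation for every $p>\max(r,1)$.

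Let $\eta,\wt\eta,\varphi,d$ be as in Theorem~\ref{thm:H}, where we may assume $d\ge1$. Fix an interior arc $\gamma$ of $\eta$ and a compact rectangle $K\subseteq\h$ containing it, and let $\wt\gamma=\varphi\circ\gamma$. We will use (H1) in the following form.
\begin{itemize}
\item[$(*)$] For small $\eps$ and $z\in K$, a family of non-overlapping time intervals has at most $2M$ members during which $\gamma$ visits both $B(z,\eps)$ and the complement of $B(z,\eps^\beta)$.
\end{itemize}
Indeed, each such member contains an initial or a final piece of an excursion, and two non-overlapping intervals cannot contain an initial piece, or a final piece, of the same excursion.

\subsection{Bounds on the variation}

\begin{lemma}\label{lem:H1}
The arc $\gamma$ has finite $p$-variation for every $p>2$.
\end{lemma}

\begin{proof}
Fix $\beta\in(0,1)$ and write $\delta=\eps^\beta$. Cover $K$ by $O(\eps^{-2})$ balls $B(z,\eps)$ with $z\in K$. A subarc with an increment of modulus at least $2\delta$ meets one of these balls and is not contained in the corresponding ball $B(z,\delta)$. By $(*)$, $n_\gamma(\delta)=O(\eps^{-2})=O(\delta^{-2/\beta})$. Now take $\beta$ close to $1$.
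\end{proof}

\begin{lemma}\label{lem:H2}
The arc $\wt\gamma$ has finite $q$-variation for every $q>d$.
\end{lemma}

\begin{proof}
Let $M$ be the constant of (H1) for $K$ and $\beta=1/2$. Letting $\eps\to0$ in $(*)$, we see that no point lies on more than $2M$ non-constant subarcs of $\gamma$ with non-overlapping time intervals. Since $\varphi$ is injective, the same is true of $\wt\gamma$.

Fix $\alpha>\xi>1$, $d'>d$, and a compact rectangle $\wt K\subseteq\h$ which contains $\wt\gamma$ in its interior. Let $\delta$ be small, and let $I_1,\dots,I_n$ be non-overlapping intervals over which the increments of $\wt\gamma$ have modulus at least $2\delta$. By continuity there is $t_j\in I_j$ such that $\wt\gamma(t_j)$ is equidistant from the two endpoints of the arc $\wt\gamma|_{I_j}$. Both distances are at least $\delta$, so $\wt\eta(t_j;\delta)\subseteq\wt\gamma(I_j)$. Let $y_j$ and $O_j$ be given by (H2) for $\wt\eta$ at time $t_j$.

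Fix $k$, and let $x$ be a point of $\wt\eta$ nearest to $y_k$. Suppose that $|y_j-y_k|<\delta^\alpha$. By (i), the path formed by the segments $[y_j,y_k]$ and $[y_k,x]$ meets $\wt\eta$ only at $x$, and it stays in $B(y_j,3\delta^\alpha)\subseteq B(y_j,\delta^\xi)$. By (ii), the first point at which this path leaves $O_j$ lies on $\wt\eta(t_j;\delta)$, so that point is $x$. Thus $x\in\wt\gamma(I_j)$. By the first paragraph, at most $2M$ indices $j$ satisfy $|y_j-y_k|<\delta^\alpha$.

All the points $y_j$ lie within distance $2\delta^\alpha$ of $\wt\eta\cap\wt K$. By the assumption on the dimension, they are covered by $O(\delta^{-\alpha d'})$ sets of diameter less than $\delta^\alpha$. Hence $n_{\wt\gamma}(\delta)=O(\delta^{-\alpha d'})$. Now take $\alpha$ close to $1$ and $d'$ close to $d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Choose $q\in(d,2)$, and then $p>2$ so close to $2$ that $1/p+1/q>1$. By Lemmas~\ref{lem:H1} and~\ref{lem:H2}, $\eta$ has locally finite $p$-variation and $\wt\eta$ has locally finite $q$-variation. Theorem~\ref{thm:young} completes the proof.
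\end{proof}

\end{document}
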